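\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ClaimN}[2]{\medskip\noindent\textbf{Claim #1. }\textit{#2}\medskip}
\newenvironment{proofN}[1]{\noindent\textit{Proof of #1.}}{\hfill$\square$\medskip}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ht}{\widetilde{H}}

\begin{document}

\title[Sufficiently stabilized splittings are topologically minimal]{Sufficiently stabilized Heegaard splittings of high distance or fibered $3$-manifolds are topologically minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

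\begin{abstract}
Let $M$ be a closed, orientable $3$-manifold which has a Heegaard splitting of distance at least five, or which fibers over the circle with fiber of genus at least two. We prove that every Heegaard surface of $M$ becomes topologically minimal after enough stabilizations, and remains so under all further ones. Hence every closed hyperbolic $3$-manifold has a finite cover with this property. In the fibered case, the number of degrees in which the disk complex has non-trivial homology grows at least linearly with the genus. So the disk complex of a topologically minimal surface need not be a wedge of spheres of one dimension.
\end{abstract}

\maketitle

\section{Introduction and Result}

All manifolds in this article are compact and orientable, and $\Ht_*$ denotes reduced homology with $\mathbb{Z}/2$ coefficients.
Bachman \cite{Bachman2010} called a surface $F$ in a $3$-manifold \textit{topologically minimal} if its disk complex $\D(F)$ is empty or non-contractible.
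Incompressible, strongly irreducible and critical surfaces are the cases of \textit{topological index} zero, one and two.
Surfaces of higher index were constructed by Bachman and Johnson \cite{BJ} and by Campisi and Rathbun \cite{CR}, in manifolds built for the purpose.
Lee \cite{Lee} obtained topologically minimal surfaces of arbitrarily high genus in a neighborhood of an incompressible surface.

It is hard to decide whether a given Heegaard surface is topologically minimal.
Kim \cite{Kim} settled the weakly reducible, unstabilized splittings of genus three, and suggested that topological minimality should be the rule among weakly reducible surfaces rather than the exception.
Some weakly reducible splittings have contractible disk complex \cite{Kim,E}.
The most abundant ones, however, are the stabilized splittings, and little is known about these.
Certain minimal genus common stabilizations are critical \cite{Bachman2002}.
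The Heegaard surface of genus $g\geq 2$ in $S^3$ is topologically minimal, by unpublished work of Appel and Gabai and by Campisi and Torres \cite{CT}, who showed that its disk complex is a wedge of $(2g-2)$-spheres.
To our knowledge, $S^3$ is the only closed manifold known to have topologically minimal Heegaard surfaces in all large genera.

In this article we prove that Kim's suggestion is correct for highly stabilized splittings in two large classes of manifolds.

\begin{theorem}\label{thm-distance}
Let $(\V,\W;\Sigma)$ be a Heegaard splitting of genus $h\geq 2$ and distance at least five of a closed $3$-manifold.
Then for every $g\geq 2h$, the genus $g$ stabilization $F$ of $\Sigma$ is topologically minimal. More precisely,
$$\Ht_{2(g-2h)+1}(\D(F))\neq 0.$$
If $g=2h$ then $F$ is critical, and if $g>2h$ then this group is infinite dimensional.
\end{theorem}

The distance hypothesis does not depend on the genus, and a random Heegaard splitting satisfies it with probability tending to one \cite{Maher}.

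A surface bundle with fiber of genus $s$ has a \textit{standard splitting} of genus $2s+1$.
It consists of two fibers joined by a vertical tube in each of the two regions between them.

\begin{theorem}\label{thm-fibered}
Let $M$ be a closed surface bundle over the circle with fiber $S$ of genus $s\geq2$ and monodromy $\varphi$.
Let $\tau$ be the least distance between a curve and its image under $\varphi$ in the curve complex of $S$.
Let $F$ be the genus $g$ stabilization of the standard splitting. Then
$$\Ht_{2g-3-(2s-1)j}(\D(F))\neq 0$$
for every even integer $j$ with $\max(2,\tau)\leq j\leq (g-1)/s$.
\end{theorem}

\begin{corollary}\label{cor-stable}
Let $M$ be as in Theorem \ref{thm-distance} or Theorem \ref{thm-fibered}.
\begin{enumerate}
\item For every Heegaard surface of $M$, all but finitely many of its stabilizations are topologically minimal.
\item If $M$ is non-Haken, then up to isotopy all but finitely many Heegaard surfaces of $M$ are topologically minimal.
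\end{enumerate}
Moreover, every closed hyperbolic $3$-manifold has a finite cover satisfying (1).
\end{corollary}

By analogy with $S^3$ and with curve complexes, one might expect the disk complex of a surface of index $n$ to be a wedge of $(n-1)$-spheres; compare the closing section of \cite{Bachman2010}.
This fails in every bundle as above, and so in particular for Heegaard surfaces of closed hyperbolic manifolds.

\begin{corollary}\label{cor-wedge}
In Theorem \ref{thm-fibered}, let $j_0$ be the least even integer with $j_0\geq\max(2,\tau)$, and let $g\geq j_0s+1$.
Then $\Ht_n(\D(F))\neq0$ for more than $(g-1-j_0s)/2s$ values of $n$.
If $g\geq (j_0+2)s+1$, then $F$ is topologically minimal but $\D(F)$ is not homotopy equivalent to a wedge of spheres of one dimension.
\end{corollary}

Both theorems come from one propagation principle, Theorem \ref{thm-propagation}.
Suppose that part of $F$ consists of two parallel sheets joined by necks, as in the doubling constructions for geometric minimal surfaces \cite{KY}.
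Adding one more neck is a stabilization.
We show that a cycle of $\D(F)$ adapted to the two sheets gives a cycle of the stabilized surface two degrees higher.
A chain map defined on the whole disk complex recovers the old cycle from the new one, so non-triviality is preserved.
It then remains to find one non-trivial adapted cycle in each case.

Note that we do not compute the index of these surfaces in general, and that Theorem \ref{thm-distance} leaves the genera $h<g<2h$ undecided.
We also do not know whether Corollary \ref{cor-stable}(1) holds in every closed irreducible $3$-manifold.

\section{Preliminaries}

\begin{definition}
A \textit{Heegaard splitting} $(\V,\W;F)$ of a closed $3$-manifold is a decomposition into handlebodies $\V$ and $\W$ with common boundary $F$.
A \textit{meridian} of a handlebody is an essential curve in its boundary which bounds a disk in it.
By Dehn's lemma, this is the same as being null-homotopic in the handlebody.
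The \textit{distance} of the splitting \cite{Hempel} is the least distance in the curve complex of $F$ between a meridian of $\V$ and a meridian of $\W$.

A \textit{canceling pair} is a pair of disks on opposite sides of $F$ which meet in one point.
Compressing either disk gives a Heegaard surface, of which $F$ is the \textit{stabilization}.
Stabilization is unique up to isotopy.
\end{definition}

Suppose that $V_1,\dots,V_n\subset\V$ are disjoint disks, that $W_1,\dots,W_n\subset\W$ are disjoint disks, and that $|V_i\cap W_k|=\delta_{ik}$.
Then $F$ is the $n$-fold stabilization of the surface obtained by compressing all the $V_i$.

\begin{definition}[Bachman, \cite{Bachman2010}]
The \textit{disk complex} $\D(F)$ has a vertex for each isotopy class of compressing disks of $F$, and a simplex for each set of vertices having disjoint representatives.
The surface $F$ is \textit{topologically minimal} if $\D(F)$ is empty or non-contractible.
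Its \textit{topological index} is then $0$ in the first case, and the least $n$ with $\pi_{n-1}(\D(F))$ non-trivial in the second.
A surface of index two is \textit{critical}.
\end{definition}

A disk in a handlebody is determined up to isotopy by its boundary, and disks with disjoint boundaries can be made disjoint.
Taking boundaries therefore maps $\D(F)$ onto the full subcomplex of the curve complex spanned by the meridians of $\V$ and of $\W$.
The preimage of each simplex is a simplex, so this map is a homotopy equivalence.
From now on $\D(F)$ denotes this complex of curves.

We use augmented simplicial chains over $\mathbb{Z}/2$, so the boundary of a vertex is the empty simplex.
We write $*$ for the join of chains. It satisfies $\partial(x*y)=\partial x*y+x*\partial y$, and the empty simplex is its unit.

The first lemma compares the disk complex of a stabilization with that of the original surface.

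\begin{lemma}\label{lem-residue}
Let $F^+$ be a Heegaard surface of genus at least three with a canceling pair bounded by curves $N$ and $L$.
Let $T$ be a regular neighborhood of $N\cup L$ in $F^+$, let $\gamma=\partial T$, and let $F$ be the Heegaard surface obtained by replacing $T$ with a compressing disk bounded by $\gamma$.
There is a chain map
$$\rho\colon C_n(\D(F^+))\to C_{n-2}(\D(F))$$
which sends $\gamma*N*\sigma$ to $\sigma$, regarded as a system of curves in $F$, and which vanishes on simplices not containing both $\gamma$ and $N$.
\end{lemma}

\begin{proof}
Deleting $\gamma$ and $N$ from the simplices containing both, and sending other simplices to zero, is a chain map to the link of the edge $\gamma*N$.
A vertex $c$ of this link lies outside $T$, because $N$ is the only non-peripheral curve of $T$ disjoint from $N$.
Since $c$ is not parallel to $\gamma$, it is essential in $F$.
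Each handlebody of $F^+$ is the boundary connected sum of the corresponding handlebody of $F$ and a solid torus.
So $c$ is null-homotopic in a handlebody of $F$, and it is a vertex of $\D(F)$.
This defines a simplicial map from the link to $\D(F)$, and $\rho$ is the composition.
\end{proof}

The next lemma is proved by Hatcher's surgery flow. Ends of arcs are always free to slide along the boundary.

\begin{lemma}[cf. Hatcher, \cite{Hatcher}]\label{lem-flow}
Let $P$ be a connected surface with $\chi(P)<0$, some of whose boundary components are called holes, and let $q$ be a hole.
Let $\sigma$ be a possibly empty system of disjoint essential arcs and non-trivial curves, with no arc ending on $q$.
Let $\A_\sigma$ be the complex of systems of disjoint essential arcs which miss $\sigma$, each having one end on $q$ and the other on a hole, possibly $q$.
If $\A_\sigma$ is non-empty, then it is contractible.
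\end{lemma}

\begin{proof}
Fix an arc $a_0$ of $\A_\sigma$ and an end of $a_0$ on $q$.
The flow of \cite{Hatcher} repeatedly takes the intersection point of an arc system with $a_0$ nearest to that end.
It cuts the system there, drags the two new ends along $a_0$ to $q$, and discards inessential arcs.
Both new arcs miss $\sigma$ and have an end on $q$, and at least one of them is essential.
So the flow stays in $\A_\sigma$ and deforms it into the star of $a_0$.
\end{proof}

Bounds of the following kind for disks in $I$-bundles appear in work of Li \cite{Li2012} and of Masur and Schleimer \cite{MS}. We prove the form that we need.

\begin{lemma}\label{lem-bundle}
Let $P$ be a surface with boundary and $\Delta$ a properly embedded disk in $P\times[0,1]$.
Suppose that $\partial\Delta$ meets $\partial P\times[0,1]$ in a non-empty family of spanning arcs, and meets $P\times\{0,1\}$ in essential arcs.
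Then some arc of $\partial\Delta$ in $P\times\{0\}$ and some arc of $\partial\Delta$ in $P\times\{1\}$ can be isotoped to be disjoint in $P$.
\end{lemma}

\begin{proof}
Make the spanning arcs transverse to the levels $P\times\{t\}$.
Make $\Delta$ a product near $t=0,1$, and arrange that $t$ is a Morse function on its interior with distinct critical values.
A regular level meets $\Delta$ in arcs and circles.
The circles bound disks in $\Delta$, so they are null-homotopic in $P$.
Call a saddle \textit{essential} if it joins two distinct level arcs.
At any other critical point, circles appear, disappear, merge or split, or one arc absorbs or emits a circle.
None of these changes the homotopy class in $P$ of a level arc.

Form a graph whose vertices are the essential saddles and the arcs of $\partial\Delta$ in $P\times\{0,1\}$.
Its edges are obtained by following each level arc up and down until it reaches a vertex.
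The graph is connected, and it is a tree because every level arc separates $\Delta$.
The arcs of $\partial\Delta$ are its leaves, and each essential saddle has two edges going down and two going up.

If there is no essential saddle, then the tree is a single edge. Its ends are homotopic, hence isotopic, arcs.
Otherwise some essential saddle is adjacent to at least three leaves.
One of these is an arc $a$ in $P\times\{0\}$, and one is an arc $b$ in $P\times\{1\}$.
The singular level component through this saddle is a cross.
The four level arcs just below and just above it are isotopic in $P$ to the four frontier arcs of a regular neighborhood of the cross.
These frontier arcs are disjoint, and two of them are isotopic to $a$ and $b$.
\end{proof}

\section{Adding a neck}

First we describe the cycles which survive stabilization.

\begin{definition}\label{def-region}
Let $\widehat P$ be a connected surface, possibly closed.
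Let $P$ be obtained by removing one or more disjoint open disks from its interior, with $\chi(P)<0$, and call the new boundary components \textit{holes}.
A \textit{product region} for a Heegaard surface $F\subset M$ is an embedding $\widehat P\times[0,1]\subset M$ such that
$$F\cap(\widehat P\times[0,1])=(P\times\{0,1\})\cup(\text{holes}\times[0,1]),$$
and no component of $\partial\widehat P\times\{0,1\}$ bounds a disk in $F$.
We denote this subsurface of $F$ by $DP$. It is $\pi_1$-injective in $F$.
We call the handlebody containing $P\times[0,1]$ \textit{inner}, and the other one \textit{outer}.
\end{definition}

The outer handlebody contains $\widehat P\times\{0,1\}$, and it contains a vertical tube, or \textit{neck}, over each removed disk.
Making one more hole in $P$ gives a surface $P^+$.
Moving the corresponding tube from the inner handlebody to the outer one gives a surface $F^+$ with the same product region.
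If an arc $l$ joins the new hole to an old one, then $l\times[0,1]$ and the meridian disk of the new neck are a canceling pair.
Hence $F^+$ is the stabilization of $F$.

\begin{definition}
Let $\K(P)$ be the complex whose vertices are the isotopy classes in $P$ of
\begin{enumerate}[(i)]
\item essential arcs $a$ with both ends on holes, and
\item curves $c$, neither bounding a disk in $P$ nor parallel in $P$ to a component of $\partial\widehat P$, such that $c\times\{0\}$ or $c\times\{1\}$ is null-homotopic in the outer handlebody.
\end{enumerate}
Its simplices are the sets of vertices which can be realized disjointly in $P$.
\end{definition}

A curve parallel to a hole is a vertex of type (ii).
We identify the arc $a$ with the curve $\partial(a\times[0,1])$.
We identify $c$ with $c\times\{0\}$ if that curve is null-homotopic in the outer handlebody, and with $c\times\{1\}$ otherwise.
Distinct vertices give non-isotopic, non-peripheral curves of $DP$, and each of these bounds a disk in one of the handlebodies.
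Thus $\K(P)$ is a subcomplex of $\D(F)$.

Whether $c\times\{i\}$ is null-homotopic in the outer handlebody depends only on the class of $c$ in $\widehat P$.
It is not affected by adding a hole, since the outer handlebody only gains a $1$-handle.

\begin{definition}
A cycle of $\D(F)$ is \textit{adapted} to the product region if it has the form $y*y'$.
Here $y$ is a cycle of $\K(P)$, and $y'$ is a cycle whose vertices bound disks disjoint from $\widehat P\times[0,1]$.
We allow $y'$ to be the empty simplex.
\end{definition}

\begin{theorem}\label{thm-propagation}
Let $F$ be a Heegaard surface with a product region.
Suppose that an adapted $n$-cycle is non-zero in $\Ht_n(\D(F))$.
Then for every $r\geq1$, the $r$-fold stabilization $F'$ of $F$ has infinitely many adapted cycles which are linearly independent in $\Ht_{n+2r}(\D(F'))$.
In particular, all stabilizations of $F$ are topologically minimal.
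\end{theorem}

\begin{proof}
By induction it is enough to treat $r=1$. Let $y*y'$ be the given cycle, and let $\Lambda$ be a finite subcomplex of $\K(P)$ carrying $y$.

Give $P$ a hyperbolic metric with geodesic boundary.
Represent the vertices of $\Lambda$ by geodesics, orthogonal to the boundary in the case of arcs, and push the curves parallel to holes slightly into the interior.
Then adjacent vertices have disjoint representatives.
Choose a point $q$ off all the representatives, and make the new hole there.
When performing isotopies we regard this hole as a puncture at $q$.
The disks of $y'$ miss the product region, so $y'$ is also a cycle of $\D(F^+)$.

We single out three parts of $\K(P^+)$.
\begin{enumerate}
\item $N$ is the curve around the new hole.
\item $\A$ is the full subcomplex spanned by the arcs with at least one end on the new hole.
\item $\Y$ is the full subcomplex spanned by the remaining arcs which are still essential in $P$, and by the curves which do not bound a disk in $P$.
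\end{enumerate}
The vertex $N$ is adjacent to every vertex of $\Y$.
The chosen representatives define a simplicial map $\iota\colon\Lambda\to\Y$.

Let $l$ be an arc joining the new hole to an old one.
There are infinitely many such arcs, since $\chi(P^+)\leq-2$.
Let $\gamma_l$ be the frontier of a regular neighborhood $R_l$ of the union of $l$ and the new hole.
Then $\gamma_l$ is an essential arc of $P^+$ which cuts off the annulus $R_l$, and it determines $l$.
It is adjacent to both $N$ and $l$, and it belongs to neither $\Y$ nor $\A$.
Removing $R_l$ from $P^+$ leaves a subsurface isotopic to $P$.

The first claim adapts the point-pushing argument of Harer \cite{Harer}.

\ClaimN{A}{There is a simplicial map $\iota_l\colon\Lambda\to\Y$, homotopic to $\iota$ in $\Y$, such that every $\iota_l(v)$ misses $R_l$ and becomes $v$ when $P^+-R_l$ is isotoped to $P$.}

\begin{proofN}{Claim A}
Let $h_t$ be an isotopy of $P$ which drags $q$ along $l$.
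Stop when $h_1(q)$ lies in a small half-disk, based on the old hole, which misses all the representatives.
We may assume that $h_t(q)$ crosses the representatives transversely and one at a time.
At all other times, $v\mapsto h_t^{-1}(v)$ is a simplicial map $\Lambda\to\Y$.
It is $\iota$ for $t=0$, and we let $\iota_l$ be the map for $t=1$.
The preimage of the half-disk under $h_1$ is $R_l$, so $\iota_l$ has the last two properties.

When $h_t(q)$ crosses the representative of $v$, only the image of $v$ changes.
The old and new images come from two parallel copies of $v$ passing on either side of the point.
These copies are disjoint from each other and from every representative disjoint from $v$.
So the maps before and after the crossing are contiguous, and hence homotopic in $\Y$.
\end{proofN}

\ClaimN{B}{The full subcomplex $\mathcal Z$ of $\K(P^+)$ spanned by $\Y$ and $\A$ is contractible.}

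\begin{proofN}{Claim B}
For a simplex $\sigma$ of $\Y$, possibly empty, let $\A_\sigma\subset\A$ be spanned by the arcs disjoint from $\sigma$.
We check that $\A_\sigma$ is non-empty.
Let $Q$ be the component of $P^+$ cut along $\sigma$ which contains the new hole.
If $Q$ meets an old hole, then an arc in $Q$ joins the two holes.
Otherwise $\partial Q$ consists of the new hole, curves of $\sigma$ and components of $\partial\widehat P$.
None of the latter curves bounds a disk in $P$, so $Q$ is not an annulus.
Hence $Q$ contains an essential arc with both ends on the new hole.

By Lemma \ref{lem-flow}, each $\A_\sigma$ is contractible, and so is $\A=\A_\emptyset$.
We obtain $\mathcal Z$ from $\A$ by attaching $\sigma*\A_\sigma$ along $\partial\sigma*\A_\sigma$ for each simplex $\sigma$ of $\Y$, in order of increasing dimension.
Both complexes are contractible, so the homotopy type never changes.
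\end{proofN}

Now let $l$ and $m$ be two non-isotopic arcs joining the new hole to old holes.
By Claim A there is a chain $b$ in $\Y$ with $\partial b=\iota_ly+\iota_my$.
Then $l*\iota_ly+m*\iota_my+b$ is a cycle of $\mathcal Z$.
By Claim B it equals $\partial e$ for some chain $e$ in $\mathcal Z$. Put
$$x_{l,m}=\gamma_l*(N+l)*\iota_ly+\gamma_m*(N+m)*\iota_my+N*b+e.$$
This is a chain of $\K(P^+)$ whose degree is two more than that of $y$. Its boundary is
$$(N+l)*\iota_ly+(N+m)*\iota_my+b+N*(\iota_ly+\iota_my)+\partial e=0.$$
So $x_{l,m}*y'$ is an adapted $(n+2)$-cycle of $\D(F^+)$.

Apply Lemma \ref{lem-residue} to the canceling pair bounded by $N$ and $l$, and call the resulting chain map $\rho_l$.
The torus $T$ of that lemma is the part of $F^+$ lying over $R_l$, and its boundary is $\gamma_l$.
The destabilized surface is identified with $F$ by the isotopy from $P^+-R_l$ to $P$.
The vertex $\gamma_l$ occurs only in the first term of $x_{l,m}$.
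Hence Claim A gives
$$\rho_l(x_{l,m}*y')=y*y'.$$
Likewise $\rho_l(x_{l',m}*y')=0$ whenever $l$, $l'$ and $m$ are distinct.
Since $y*y'$ is not a boundary, the cycles $x_{l,m}*y'$, for fixed $m$ and varying $l$, are linearly independent in homology.
\end{proof}

\section{The proof of Theorem \ref{thm-distance}}

Thicken $\Sigma$ and write $M=\V\cup(\Sigma\times[0,1])\cup\W$, with $\V$ attached along $\Sigma\times\{0\}$.
Let $P$ be $\Sigma$ minus an open disk, and put $H=P\times[0,1]$.
The closure $H'$ of $M-H$ is the union of $\V$, $\W$ and a neck joining them.
Both $H$ and $H'$ are handlebodies, so $F=\partial H$ is a Heegaard surface of genus $2h$, with product region $\Sigma\times[0,1]$.
This is the familiar surface in which the two sides of $\Sigma$ can be exchanged; see \cite{HTT}.

\begin{lemma}\label{lem-double}
$F$ is the genus $2h$ stabilization of $\Sigma$.
\end{lemma}

\begin{proof}
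Choose disjoint disks $V_1,\dots,V_h$ which cut $\V$ into a ball and have boundary in $P\times\{0\}$.
Choose disjoint arcs $a_1,\dots,a_h$ in $P$ with $|a_i\cap\partial V_k|=\delta_{ik}$.
The disks $V_i$ and $a_i\times[0,1]$ are canceling pairs.
Compressing all the $V_i$ turns $H'$ into $\W$ with a ball attached by the neck, and this is isotopic to $\W$.
\end{proof}

Let $N$ be the curve around the neck. It cuts $F$ into a lower and an upper copy of $P$.
We represent all curves of $F$ by geodesics.
A \textit{piece} of a curve other than $N$ is a component of its intersection with one of these copies.
A piece $w$ is an essential arc or a non-peripheral curve of $P$, and it determines an essential curve $\widehat w$ of $\Sigma$.
If $w$ is an arc, then $\widehat w$ is obtained by joining its ends across the hole.
If two such arcs or curves are disjoint in $P$, then the corresponding curves of $\Sigma$ meet at most once.

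Call a lower piece $w$ a \textit{$\V$-piece} if $\widehat w$ is a meridian of $\V$.
Call an upper piece $w$ a \textit{$\W$-piece} if $\widehat w$ is a meridian of $\W$.

\begin{lemma}\label{lem-wave}
Every meridian of $H'$ other than $N$ has a $\V$-piece or a $\W$-piece.
\end{lemma}

\begin{proof}
The disk bounded by $N$ cuts $H'$ into copies of $\V$ and $\W$.
Let $E$ be a disk bounded by the given meridian, chosen to meet this disk only in arcs.
If there are no arcs, then $\partial E$ is itself the required piece.
Otherwise an outermost arc in $E$ cuts off a disk in $\V$ or in $\W$.
The boundary of that disk is $\widehat w$ for a piece $w$ of $\partial E$.
\end{proof}

The next lemma is the only place where the full distance hypothesis is used.

\begin{lemma}\label{lem-distance}
Every meridian of $H$ intersects $N$. No meridian of $H$ is disjoint from both a $\V$-piece and a $\W$-piece.
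\end{lemma}

\begin{proof}
The first statement holds because both copies of $P$ are $\pi_1$-injective in $H$.

Suppose that a meridian of $H$ misses a $\V$-piece $v$ and a $\W$-piece $w$.
By Lemma \ref{lem-bundle}, it has a lower piece $a$ and an upper piece $b$ which can be made disjoint in $P$.
So $\widehat a$ and $\widehat b$ meet at most once.
Since $h\geq2$, their distance in the curve complex of $\Sigma$ is at most two.

The curves $\widehat v$ and $\widehat a$ also meet at most once.
If they meet once, then the boundary of a regular neighborhood of $\widehat v\cup\widehat a$ is essential and bounds a band-sum of two copies of a disk in $\V$.
So in either case a meridian of $\V$ is disjoint from $\widehat a$.
Symmetrically, a meridian of $\W$ is disjoint from $\widehat b$.
Hence $\Sigma$ has distance at most $1+2+1=4$, a contradiction.
\end{proof}

\begin{proofN}{Theorem \ref{thm-distance}}
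Label each vertex of $\D(F)$ as follows.
\begin{enumerate}[(a)]
\item A meridian of $H$ has label $1$.
\item Any other vertex has label $0$ if it is $N$ or has a $\V$-piece.
\item The remaining vertices have label $2$. Each of them has a $\W$-piece, by Lemma \ref{lem-wave}.
\end{enumerate}
By Lemma \ref{lem-distance}, no simplex carries all three labels.
So the labels define a simplicial map $\theta$ from $\D(F)$ to the boundary of the triangle with vertices $0,1,2$.

Choose curves $v$ and $w$ in $P$ which are meridians of $\V$ and $\W$ respectively.
They are vertices of $\K(P)$.
The distance of $\Sigma$ is positive, so $w$ is not a meridian of $\V$.
Thus $v$ lies in the lower copy of $P$ and $w$ in the upper copy.
Choose essential arcs in $P$ disjoint from $v$ and from $w$.
By Lemma \ref{lem-flow} they are joined by a path $a_0,\dots,a_k$ of essential arcs, where consecutive arcs are disjoint, $a_0$ misses $v$, and $a_k$ misses $w$.
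Let $y$ be the $1$-cycle of $\K(P)$ given by the loop
$$v,\ N,\ w,\ a_k,\ \dots,\ a_0,\ v.$$
The labels along this loop are $0,0,2,1,\dots,1,0$.
Hence $\theta(y)$ is the fundamental class of the circle, and $y$ is non-zero in $\Ht_1(\D(F))$.

The meridians of each handlebody span a connected complex \cite{McCullough}, and the edge $v*a_0$ joins these two complexes.
So $\D(F)$ is connected but not simply connected, and $F$ is critical.
The cycle $y$ is adapted to the product region.
Lemma \ref{lem-double} and Theorem \ref{thm-propagation}, with $n=1$ and $r=g-2h$, now give the statement for $g>2h$.
\end{proofN}

\section{The proof of Theorem \ref{thm-fibered} and the corollaries}

Let $j\geq2$ be even, and write $M=S\times[0,j]/(x,j)\sim(\varphi(x),0)$.
We call $S\times\{i\}$ the $i$-th \textit{sheet} and $S\times[i,i+1]$ the $i$-th \textit{gap}, with indices taken modulo $j$.
In the $i$-th gap choose a vertical arc $\{p_i\}\times[i,i+1]$, so that all these arcs are disjoint in $M$.
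Let $F_j$ be obtained from the union of the sheets by attaching a neck along each arc.
Its isotopy class does not depend on the points $p_i$, and $F_2$ is the standard splitting.

\begin{lemma}\label{lem-sheets}
$F_j$ is a Heegaard surface, and it is the genus $js+1$ stabilization of $F_2$.
\end{lemma}

\begin{proof}
Removing the neck from the $i$-th gap leaves a handlebody $H_i\cong(S-\text{disk})\times[0,1]$ of genus $2s$.
One side of $F_j$ consists of the $H_i$ with $i$ even, joined in a cycle by the necks in the odd gaps.
The other side is similar. So both sides are handlebodies of genus $js+1$.

Let $j\geq4$.
Choose a cell decomposition of $S$ with one vertex $p_1$, edges $a_1,\dots,a_{2s}$, and one $2$-cell containing $p_0$ and $p_2$.
Let $b_1,\dots,b_{2s}$ be the dual loops, based at $p_2$ and missing $p_3$.
The loops $a_i$ give disjoint vertical disks in $H_1$, and the loops $b_k$ give disjoint vertical disks in $H_2$.
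The disks over $a_i$ and $b_k$ meet in $\delta_{ik}$ points, so they form $2s$ canceling pairs.
Compressing the disks over the $a_i$ turns $H_1$ into the ball $(2\text{-cell})\times[1,2]$.
Together with the necks in the gaps $0$ and $2$, this ball is isotopic to one vertical tube crossing the gaps $0$, $1$ and $2$.
The resulting surface is $F_{j-2}$, and the lemma follows by induction.
\end{proof}

Now assume that $j\geq\tau$.
Then there are essential curves $\ell_0,\dots,\ell_j$ in $S$, with consecutive curves disjoint and $\varphi(\ell_j)=\ell_0$.
Here consecutive curves are allowed to be parallel, and $\varphi$ may be changed by an isotopy.
The annuli $\ell_i\times[i,i+1]$, for $0\leq i<j$, are disjoint in $M$.
Choose $p_i\in\ell_i$.

Let $N_i$ be the curve around the $i$-th neck, and let $A_i$ be the boundary of the disk $(\ell_i\times[i,i+1])\cap H_i$.
Then $N_i$ and $A_i$ meet essentially in two points, and curves with different indices are disjoint.
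So
$$z=(N_0+A_0)*(N_1+A_1)*\dots*(N_{j-1}+A_{j-1})$$
is a $(j-1)$-cycle of $\D(F_j)$.
Octahedral cycles of this kind were used in \cite{BJ}, and by Lee \cite{Lee} for tubed parallel copies of an incompressible surface.
The path in the curve complex is what lets us close such a cycle up around the circle.

\begin{lemma}\label{lem-octahedron}
The cycle $z$ is non-zero in $\Ht_{j-1}(\D(F_j))$.
\end{lemma}

\begin{proof}
The simplex $N_0*\dots*N_{j-1}$ occurs in $z$ exactly once.
A maximal simplex cannot occur in a boundary, so it is enough to show that this simplex is maximal.

Suppose that a vertex $c$ is distinct and disjoint from all the $N_i$.
Then $c$ lies in one sheet, which is a copy of $S$ with two holes, and $c$ is not parallel to either hole.
The handlebody in which $c$ is null-homotopic contains one of the two pieces $H_i$ adjacent to that sheet.
This piece contains $c$ and is $\pi_1$-injective in the handlebody.
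Hence $c$ is null-homotopic in $S$ minus one of the two holes.
So $c$ bounds a disk in $S$ containing at most the other hole.
Then $c$ is trivial or parallel to that hole, a contradiction.
\end{proof}

\begin{proofN}{Theorem \ref{thm-fibered}}
Let $\widehat P$ be a thin annular neighborhood of $\ell_0$ containing the hole at $p_0$.
Then $\widehat P\times[0,1]$ is a product region for $F_j$, and $P$ is a pair of pants.
The chain $N_0+A_0$ is a cycle of $\K(P)$.
The other vertices of $z$ bound disks disjoint from this region, so $z$ is adapted.

By Lemma \ref{lem-sheets}, $F$ is the $r$-fold stabilization of $F_j$, where $r=g-js-1\geq0$.
By Lemma \ref{lem-octahedron} and Theorem \ref{thm-propagation}, $\D(F)$ has non-trivial homology in degree
$$j-1+2r=2g-3-(2s-1)j.$$
This completes the proof.
\end{proofN}

\begin{proofN}{Corollary \ref{cor-stable}}
By the Reidemeister--Singer theorem, any two Heegaard surfaces of $M$ have isotopic stabilizations in every sufficiently large genus.
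So (1) follows from Theorems \ref{thm-distance} and \ref{thm-fibered}.

The manifold $M$ is irreducible. In the first case this follows from Haken's lemma, and in the second $M$ is covered by $\mathbb{R}^3$.
Thus every Heegaard surface of $M$ is obtained from an irreducible one by stabilizing zero or more times.
Li \cite{Li2006} proved that a closed, orientable, irreducible, non-Haken $3$-manifold has only finitely many irreducible Heegaard splittings up to isotopy.
So (2) follows from (1).

Finally, Agol \cite{Agol} proved that every closed hyperbolic $3$-manifold has a finite cover which fibers over the circle.
The fiber has genus at least two, so (1) applies to this cover.
\end{proofN}

\begin{proofN}{Corollary \ref{cor-wedge}}
There are more than $(g-1-j_0s)/2s$ even integers $j$ with $j_0\leq j\leq(g-1)/s$.
They give distinct degrees in Theorem \ref{thm-fibered}.
If $g\geq(j_0+2)s+1$, then there are at least two of them.
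A wedge of spheres of one dimension has reduced homology in only one degree.
\end{proofN}

\end{document}
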